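\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\newcommand\PP{\mathbb{P}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathcal{E}}
\newcommand\K{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cZ{\mathcal{Z}}

\begin{document}
\title{Large families of planes meeting pairwise in a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the sets of more than $q^2+29q$ planes in a projective space over $\F_q$ in which any two planes meet in exactly one point. Besides three classical types there is a single further type, obtained from a Klein quadric by replacing $q+1$ of its planes. For $q\geq 29$ it follows that the largest non-classical set has exactly $2q^2+q+1$ planes. This determines the optimal bound in a theorem of Beutelspacher, Eisfeld and M\"uller.
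\end{abstract}

\maketitle

\section{Introduction}
We call a set of planes in the projective space $\PP^n$ over $\F_q$ an \emph{equidistant family} if any two of its members meet in exactly one point. In coding theory these are the equidistant subspace codes of dimension $3$ and distance $4$ (see \cite{ER}). There are three classical sources of such families:
\begin{itemize}
\item \emph{sunflowers}, whose planes all pass through one point,
\item families contained in a $\PP^4$, which are dual to sets of pairwise skew lines,
\item subsets of one of the two systems of planes on a Klein quadric, that is, on a smooth hyperbolic quadric in a $\PP^5$.
\end{itemize}
Each type contains families with more than $q^3$ members. A family of one of these types will be called \emph{classical}.

Over the complex numbers, the irreducible families of pairwise incident planes were determined by Morin \cite{Morin}; a modern treatment is due to O'Grady \cite{O1,O2}. Over a finite field one replaces irreducibility by a lower bound on the number of planes, and asks how large a non-classical family can be. Beutelspacher, Eisfeld and M\"uller proved in \cite{BEM} that, for $q\geq 3$, every equidistant family with at least $3(q^2+q+1)$ members is classical. To our knowledge this is the best general bound so far, and the optimal one was not known.

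In this paper we find the optimal bound for all $q\geq 29$, and we continue the classification down to about half of it. The extremal families are obtained as follows. Let $Q\subset\PP^5$ be a Klein quadric with systems of planes $\K$ and $\K'$. Take two planes $U_1,U_2\in\K'$ and let $p$ be their common point. Denote by $\K_i$ the set of the $q^2$ planes of $\K$ which meet $U_i$ in a line not containing $p$. For an \emph{arbitrary} bijection $\sigma$ from the lines of $U_1$ through $p$ to the lines of $U_2$ through $p$ we put
\[
\E_\sigma\,=\,\K_1\cup\K_2\cup\{\ell+\sigma(\ell)\colon p\in\ell\subset U_1\}.
\]
This is an equidistant family of $2q^2+q+1$ planes, see Proposition \ref{example}. The construction is elementary and we claim no priority for it. Our main result is the converse.

\begin{thm}\label{main}
Let $\E$ be an equidistant family in $\PP^n$ over $\F_q$, with $n$ and $q$ arbitrary. If $|\E|>q^2+29q$, then $\E$ is classical or is contained in a family $\E_\sigma$.
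\end{thm}

The leading term $q^2$ cannot be lowered, see Remark \ref{veronese}. As a consequence we obtain the answer to the question above.

\begin{thm}\label{sharp}
For $q\geq 29$ the maximal cardinality of a non-classical equidistant family is $2q^2+q+1$. It is attained only by families of the form $\E_\sigma$.
\end{thm}

For $q<29$ we do not determine the maximum. The formula is false for $q=2$, see Remark \ref{small}.

The paper is organized as follows. In Section \ref{secKlein} we show that a family with sufficiently many members on a Klein quadric has the required form. In Section \ref{secPoint} we bound the number of members through a point and reduce to the case $n=5$. In Section \ref{secFlag} we find three members which pass through one point and lie in one hyperplane. There we use the fact that the Pl\"ucker vectors of incident planes span an isotropic subspace of $\bigwedge^3\F_q^6$. This technique comes from the work on Morin's problem and EPW sextics, see \cite{O2} and \cite[\S 2.3]{DGKKW}. In Section \ref{secProof} the three planes are used to express incidence by a quadratic form, and this produces the Klein quadric.

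\medskip
\noindent{\bf Notation.} Unless stated otherwise, points and subspaces are defined over $\F_q$. A projective subspace and the corresponding vector space are denoted by the same letter.

\smallskip
\begin{tabular}{ll}
$r$, $\theta$ & the numbers $q+1$ and $q^2+q+1$\\
$X+Y$ & the span of two subspaces\\
$k$-space, solid & a projective subspace of dimension $k$, of dimension $3$\\
proper family & an equidistant family with no common point, contained in no $4$-space\\
large family & a proper family with more than $q^2+29q$ members\\
\end{tabular}

\smallskip
We use two standard point counts. A non-zero ternary form of degree $d$ has at most $dq+1$ zeros in $\PP^2(\F_q)$, see \cite{Serre}. A projective curve of degree $d$ over $\overline{\F}_q$ has at most $dr$ points over $\F_q$. To see the latter for an irreducible curve, pass to the smallest $\F_q$-subspace containing it and cut by the $r$ hyperplanes of a pencil.

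\section{Planes on the Klein quadric}\label{secKlein}

Let $Q\subset \PP^5$ be a Klein quadric with systems $\K$ and $\K'$. We recall the following facts, valid in every characteristic. Two distinct planes of the same system meet in a point. Two planes of different systems are disjoint or meet in a line. A point of $Q$ lies on $r$ planes of each system, and a line of $Q$ lies on exactly one plane of each system. For $U\in\K'$ and $x\in Q\setminus U$, exactly one plane of $\K$ passes through $x$ and meets $U$, namely $x+(x^\perp\cap U)$.

\subsection{The families $\E_\sigma$}
We keep the notation of the introduction and put $\sigma_0(\ell)=\ell^\perp\cap U_2$.

\begin{prop}\label{example}
The set $\E_\sigma$ is a proper family with $2q^2+q+1$ members. If $q\geq 3$ and $\sigma\neq\sigma_0$, then it is not classical.
\end{prop}

\begin{proof}
A line of $U_1$ and a line of $U_2$ can meet only in $p$, so $\K_1$ and $\K_2$ are disjoint. Their members meet pairwise in a point because they belong to $\K$. We have $p^\perp/p=U_1/p\oplus U_2/p$, so two of the planes $\ell+\sigma(\ell)$ meet only in $p$. A plane $T\in\K_i$ does not contain $p$, hence $T\cap p^\perp$ is the line $T\cap U_i$. This line meets each plane $\ell+\sigma(\ell)$ in exactly one point. Thus $\E_\sigma$ is equidistant and has the stated cardinality. It spans $\PP^5$. The only common point of the planes $\ell+\sigma(\ell)$ is $p$, so $\E_\sigma$ is proper.

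Choose coordinates $(x_o,x_1,x_2,x_p)$, with $x_1,x_2\in\F_q^2$, such that $p^\perp=\{x_o=0\}$ and $Q$ is given by $x_ox_p=b(x_2,x_1)$ with $b$ bilinear. The planes of $\K_1$ cover $Q\setminus p^\perp$. If a quadratic form $F$ vanishes on these planes, then $F(1,x_1,x_2,b(x_2,x_1))$ vanishes on $\F_q^4$. This polynomial has degree at most $2<q$ in each variable, so it is zero, and $F$ is a multiple of the equation of $Q$. Finally, $\ell+\sigma(\ell)$ lies on $Q$ only if $\sigma(\ell)=\sigma_0(\ell)$.
\end{proof}

\subsection{Families with many members on a quadric}
Let $\E$ be an equidistant family in $\PP^5$ and let $\E_Q$ be the set of its members lying on $Q$. They belong to a single system, say $\K$.

\begin{prop}\label{extension}
Assume that one of the following conditions holds:
\begin{enumerate}
\item there are two distinct planes $U_1,U_2\in\K'$, each of which meets more than $3q+1$ members of $\E_Q$,
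\item $|\E_Q|>q^2+4q+2$.
\end{enumerate}
Then $\E\subset\K$, or $\E$ is contained in a family $\E_\sigma$.
\end{prop}

\begin{proof}
We may assume that $\E\neq\E_Q$. For $Z\in\E\setminus\E_Q$, the conic $Z\cap Q$ either has at most $r$ points or is a union of two distinct lines, with $2q+1$ points.

We first show that (2) implies (1). Every member of $\E_Q$ meets $Z\cap Q$. Since $|\E_Q|>r^2$, this conic is a pair of lines $\ell_1\cup\ell_2$. Let $U_i\in\K'$ be the plane containing $\ell_i$. Then $U_1\neq U_2$, as $Z\not\subset Q$. Each member of $\E_Q$ meets $U_1$ or $U_2$, and each $U_i$ meets exactly $\theta$ planes of $\K$. Hence each $U_i$ meets at least $|\E_Q|-\theta>3q+1$ members of $\E_Q$.

Now assume (1), put $p=U_1\cap U_2$, and let $Z\in\E\setminus\E_Q$ be arbitrary. If $Z\cap U_i$ were empty or a point, at most $r+2q=3q+1$ planes of $\K$ would meet both $Z$ and $U_i$. So $\ell_i=Z\cap U_i$ is a line for $i=1,2$. These two lines are coplanar, hence both pass through $p$. Thus $Z=\ell_1+\ell_2$ and $Z\cap Q=\ell_1\cup\ell_2$.

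It follows that every $T\in\E_Q$ meets $U_1$ or $U_2$. If $p\notin T$, then $T\in\K_1\cup\K_2$. If $p\in T$, then $T$ meets both $U_1$ and $U_2$ in lines through $p$. So all members of $\E\setminus(\K_1\cup\K_2)$ have the form $\ell_1+\ell_2$ with $p\in\ell_i\subset U_i$. No two of them share a line, so they define a partial matching between the two pencils. We extend it to a bijection $\sigma$.
\end{proof}

\section{Planes through a point}\label{secPoint}

Two members of an equidistant family neither share a line nor lie in a common solid. This gives the following first estimates.

\begin{lemm}\label{trivial}
In a proper family, at most $\theta$ members pass through a given point, at most $\theta$ members lie in a given $4$-space, and at most $\theta$ members meet a given plane in a line.
\end{lemm}

\begin{proof}
The members through a point $P$ meet a member not containing $P$ in distinct points. Next, let $H$ be a $4$-space and let $W\not\subset H$ be a member. All members in $H$ meet $W\cap H$. If this is empty or a point, we are done. If it is a line $m$, then $T\mapsto T+m$ maps the members in $H$ injectively to the $\theta$ solids of $H$ containing $m$. The last assertion holds because a plane contains $\theta$ lines.
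\end{proof}

\subsection{Four lines in $\PP^4$}
Three pairwise skew lines spanning $\PP^4$ have a unique common transversal. We need to understand the planes which also meet a fourth line.

\begin{lemm}\label{four}
Let $\ell_1,\dots,\ell_4\subset\PP^4$ be pairwise skew lines, no three of them in a solid, and let $m$ be the transversal of $\ell_1,\ell_2,\ell_3$. Let $\cP$ be a set of planes, each of which meets every $\ell_i$ in exactly one point.
\begin{enumerate}
\item At most $\theta+3r$ planes of $\cP$ do not contain $m$.
\item If $m$ meets $\ell_4$, then every plane of $\cP$ contains $m$ or is disjoint from it.
\item If $m$ does not meet $\ell_4$, then at most $r$ planes of $\cP$ contain $m$. If moreover $|\cP|>7r$, then there are a solid $S$ and a line $m'$ such that every line meeting all planes of $\cP$ lies in $S$ or meets $m'$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $\Pi\in\cP$ put $a_i=\Pi\cap\ell_i$. If $m\not\subset\Pi$, then $a_1,a_2,a_3$ span $\Pi$.

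(1) The plane $\Pi$ lies in one of the $\theta$ solids through $\ell_4$. A solid through $\ell_4$ other than the three solids $\ell_i+\ell_4$ meets each of $\ell_1,\ell_2,\ell_3$ in a single point, so it determines $a_1,a_2,a_3$. Each of the three remaining solids determines two of these points and leaves $r$ choices for the third.

(2) The projection from $m$ maps the four lines to four points of $\PP^2$, no three of them collinear. If $\Pi\cap m$ is a single point, then the image of $\Pi$ is a line, which misses at least two of these points. The two corresponding $a_i$ are distinct points of $\Pi\cap m$, a contradiction.

(3) A plane of $\cP$ containing $m$ equals $m+a_4$, so there are at most $r$ of them. Assume that $|\cP|>7r$. The other planes of $\cP$ then give more than $6r$ triples $(a_1,a_2,a_3)$. A line $\ell$ defines, up to a scalar, a trilinear form
\[
f_\ell(a_1,a_2,a_3)=a_1\wedge a_2\wedge a_3\wedge \ell
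\]
on $\ell_1\times\ell_2\times\ell_3$. If $\ell$ meets all planes of $\cP$, then $f_\ell$ vanishes on all these triples.

The form $f_{\ell_4}$ is absolutely irreducible. Indeed, after projecting from $\ell_4$, it is the determinant of three points moving on three distinct lines of $\PP^2$. A reducible trilinear form vanishes identically when one of its arguments is given a suitable non-zero value. But no point of $\PP^2$ is collinear with all pairs of points taken from two distinct lines.

If $f_\ell$ is not a multiple of $f_{\ell_4}$, the common zeros of the two forms lie on a curve of degree at most $6$ in the Segre embedding of $(\PP^1)^3$, so there are at most $6r$ of them. Hence $f_\ell$ is a multiple of $f_{\ell_4}$ for every line $\ell$ which meets all planes of $\cP$.

The solids $\ell_1+\ell_4$ and $\ell_2+\ell_4$ meet in a plane through $\ell_4$, so they do not both contain $m$. We may assume that $m\not\subset S:=\ell_1+\ell_4$. Let $m'$ be the line joining the points $S\cap\ell_2$ and $S\cap\ell_3$. As $m'\neq m$, it is skew to $\ell_1$. The planes $m'+a$, with $a\in\ell_1$, lie in $S$ and so meet $\ell_4$. Therefore they all meet $\ell$. If $\ell\not\subset S$, the point $\ell\cap S$ lies on all of these planes, that is, on $m'$.
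\end{proof}

\subsection{The number of members through a point}

\begin{prop}\label{star}
In a large family, every point lies on at most $4q-1$ members.
\end{prop}

\begin{proof}
Suppose that a point $P$ lies on $k\geq 4q$ members of a large family $\E$. Let $\cZ$ be the set of the other members. By Lemma \ref{trivial} we have $|\cZ|\geq|\E|-\theta>7r$. We project from $P$. The members through $P$ become $k$ pairwise skew lines, which we call \emph{marked}. The members $Z\in\cZ$ become planes $\overline Z$. Since no two members of $\E$ lie in a solid, the planes $\overline Z$ are distinct, and each of them meets each marked line in exactly one point.

Assume first that some solid $S$ contains more than $r$ marked lines. Then every $\overline Z$ has more than $r$ points in $S$, so it lies in $S$. A marked line not in $S$ must meet the common line of two fixed planes $\overline Z,\overline Z{}'$, so there are at most $r$ such lines. All other members of $\E$ lie in the $4$-space over $S$. By Lemma \ref{trivial} we get $|\E|\leq\theta+r$, a contradiction.

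So every solid contains at most $r$ marked lines. Take two planes $\overline Z,\overline Z{}'$; their intersection is not empty. Every marked line lies in their span or meets their intersection. If the intersection were a line, we would get $k\leq 2r<4q$. So it is a point, and the span is a $4$-space $\Lambda$ containing at least $4q-1$ marked lines. As $4q-1>r$, all the planes $\overline Z$ lie in $\Lambda$.

Choose marked lines $\ell_1,\ell_2,\ell_3$ spanning $\Lambda$, with transversal $m$. At most
\[
3+3(r-2)+(r-3)=4q-2
\]
marked lines lie in one of the solids $\ell_i+\ell_j$ or meet $m$. Hence there is a marked line $\ell_4\subset\Lambda$ to which Lemma \ref{four}(3) applies, with $\cP=\{\overline Z\colon Z\in\cZ\}$. It shows that $\Lambda$ contains at most $2r<4q-1$ marked lines, a contradiction.
\end{proof}

\subsection{The reduction to $\PP^5$}

\begin{prop}\label{span}
A large family spans a $5$-space.
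\end{prop}

\begin{proof}
Let $X,Y$ be members of a large family $\E$. By Lemma \ref{trivial} and Proposition \ref{star}, some member $Z$ neither contains $X\cap Y$ nor lies in $X+Y$. Then $Z$ meets $X+Y$ in a line, so $X+Y+Z$ is a $5$-space. The three points $X\cap Y$, $X\cap Z$, $Y\cap Z$ are not collinear.

Suppose that a member $W$ is not contained in $X+Y+Z$. Then it misses one of these three points. After renaming $X,Y,Z$, it misses $P=X\cap Y$. Put $H=X+Y$.

Call a member $T$ \emph{outer} if $P\notin T$ and $T\not\subset H$, and call the $5$-space $H+T$ its \emph{colour}. Thus $Z$ and $W$ are outer and have different colours. For an outer plane $T$, the line $T\cap H$ joins the points $x_T=T\cap X$ and $y_T=T\cap Y$. Let $U_T$ be the plane $P+x_T+y_T$. If $T$ and $T'$ have different colours, then they meet inside $H$, and therefore
\begin{equation}\label{alt}
x_T=x_{T'}\quad\text{or}\quad y_T=y_{T'}\quad\text{or}\quad U_T=U_{T'}.
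\end{equation}
Indeed, if the point $T\cap T'$ is not on $X\cup Y$, then its projection from $P$ lies on a unique transversal of the images of $X$ and $Y$.

Let $\cT$ be the set of outer planes containing none of the points $x_Z,y_Z,x_W,y_W$. By Proposition \ref{star}, all but at most $5(4q-1)$ members of $\E$ lie in $H$ or belong to $\cT$. By (\ref{alt}), a plane $T\in\cT$ has $U_T=U_W$ if it has the colour of $Z$, and $U_T=U_Z$ otherwise.

Assume that $U_Z\neq U_W$ and that both occur as $U_T$ for some $T\in\cT$. Two planes of $\cT$ with different $U_T$ have different colours, so they share their point on $X$ or their point on $Y$. The first alternative implies $U_Z\cap X=U_W\cap X$, and the second implies $U_Z\cap Y=U_W\cap Y$. These equalities cannot both hold, so the same alternative occurs for all such pairs. Hence all planes of $\cT$ have a common point, and $|\E|\leq\theta+6(4q-1)$.

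In the remaining case, all lines $T\cap H$ with $T\in\cT$ lie in one plane $U$. If $|\cT|>r$, these lines are not concurrent. Every member in $H$ meets all of them, so it meets $U$ in a line, as do the planes of $\cT$. Whether or not $|\cT|>r$, Lemma \ref{trivial} gives $|\E|\leq\theta+r+5(4q-1)$.

Both bounds are smaller than $q^2+29q$, a contradiction.
\end{proof}

From now on we work in $\PP^5=\PP(V)$ with $V=\F_q^6$. Two planes meet in exactly one point if and only if they span a hyperplane. Hence the annihilators of the members of a large family form a large family in $\PP(V^*)$, and Proposition \ref{star} gives:

\begin{cor}\label{dualstar}
A hyperplane of $\PP^5$ contains at most $4q-1$ members of a large family.
\end{cor}

\section{The existence of a rich flag}\label{secFlag}

A \emph{rich flag} of a family $\E$ in $\PP^5$ is a pair $(p,H)$, consisting of a point and a hyperplane, such that $p\in T\subset H$ for at least three members $T$. The aim of this section is the following result.

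\begin{prop}\label{rich}
Every large family has a rich flag.
\end{prop}

If there is no rich flag and $X$ is a fixed member, then any other member $T$ is determined by the pair $(X\cap T,\,X+T)$. We shall find a member $X$ such that, for most $T$, the point $X\cap T$ already determines $X+T$. This leaves room for little more than $\theta$ planes.

\begin{lemm}\label{pencil}
Let $\varphi_1,\varphi_2$ be linearly independent linear maps between two $3$-dimensional vector spaces, and put $g(v)=\varphi_1(v)\wedge\varphi_2(v)$.
\begin{enumerate}
\item If $g$ is the zero polynomial, then $\varphi_1$ and $\varphi_2$ have rank one and the same image.
\item Otherwise $g$ has at most $2q+1$ zeros in $\PP^2(\F_q)$. The vector $\gamma$ obtained from $g$ by removing the greatest common divisor of its coordinates has at most $4$ zeros.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that $g=0$. If $\varphi_1$ has rank at least two, its coordinates are coprime, and $\varphi_2$ is a constant multiple of $\varphi_1$. So both maps have rank one, and $g=0$ means that their images agree. Part (2) follows from the bound for ternary forms and from B\'ezout's theorem, as the coordinates have degree at most two.
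\end{proof}

\subsection{The isotropic subspace}
For a plane $T\subset\PP(V)$, let $\omega_T\in\bigwedge^3V$ be its Pl\"ucker vector. Let $A$ be the span of the $\omega_T$ with $T\in\E$. Since the members are pairwise incident, $\omega\wedge\omega'=0$ for all $\omega,\omega'\in A$. We consider the scheme
\[
\Theta=\PP(A)\cap Gr(3,V)\subset \PP(\textstyle\bigwedge^3V).
\]

\begin{lemm}\label{three}
Let $\E$ be an equidistant family in $\PP^5$ without rich flags. Assume that at most three members pass through any point and at most three members lie in any hyperplane. Then $|\E|\leq q^2+29q$.
\end{lemm}

\begin{proof}
Counting the members by their intersections with a fixed member, we get $|\E|\leq 1+2\theta$. This proves the lemma for $q\leq 26$. So let $q>26$ and suppose that $|\E|>q^2+29q$. Then $|\E|>42r$.

The Grassmannian $Gr(3,6)$ has degree $42$. By the refined B\'ezout theorem \cite[Ex.~12.3.1]{Fulton}, the degrees of the irreducible components of $\Theta$ over $\overline\F_q$ add up to at most $42$. So the components of dimension at most one contain at most $42r$ rational points, and some $X\in\E$ lies on a component of dimension at least two. The Zariski tangent space $T_X\Theta\subset\Hom(X,V/X)$ is defined over $\F_q$, so it contains two linearly independent $\F_q$-linear maps $\varphi_1,\varphi_2$.

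Let $T\neq X$ be a member. Choose a basis $v,x_2,x_3$ of $X$ with $v\in T$, and lift $\varphi_i$ to a map $X\to V$. The condition $\varphi_i\in T_X\Theta$ says that
\[
\varphi_i(v)\wedge x_2\wedge x_3+v\wedge\varphi_i(x_2)\wedge x_3+v\wedge x_2\wedge\varphi_i(x_3)\in A.
\]
Taking the wedge product with $\omega_T$, we find $\varphi_i(v)\wedge x_2\wedge x_3\wedge\omega_T=0$. In other words,
\begin{equation}\label{tangent}
\varphi_1(v),\ \varphi_2(v)\in (X+T)/X .
\end{equation}
Let $g$ be as in Lemma \ref{pencil}. If $g(v)\neq0$, then (\ref{tangent}) determines $X+T$, so at most one member other than $X$ contains $v$. Thus if $g\neq 0$, we get $|\E|\leq 1+\theta+(2q+1)$.

If $g=0$, then $\varphi_i=\alpha_i\otimes w$ with $w\neq 0$ and independent linear forms $\alpha_1,\alpha_2$. By (\ref{tangent}), each $T$ either contains the point $\alpha_1=\alpha_2=0$ of $X$, or lies in one of the $r$ hyperplanes containing $X$ and $w$. Hence $|\E|\leq 3+2r$. In both cases we have a contradiction.
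\end{proof}

\subsection{Four members through a point}

\begin{lemm}\label{fourpoint}
If four members of a large family $\E$ pass through a point $P$, then $\E$ has a rich flag.
\end{lemm}

\begin{proof}
Suppose that there is no rich flag. The projection from $P$ maps the four members to lines as in Lemma \ref{four}. It maps the members not containing $P$ injectively to a set $\cP$ as in that lemma. If the transversal $m$ does not meet $\ell_4$, then $|\E|\leq (4q-1)+\theta+4r$, which is too small. So $m$ meets all four lines. Let $U\subset\PP^5$ be the plane over $m$. By Lemma \ref{four}(2), the members not containing $P$ form two sets: the set $\cT$ of those which meet $U$ in a line, and the set $\cZ$ of those which are disjoint from $U$. We have
\[
|\cT|\leq\theta,\qquad |\cZ|\leq\theta+3r,\qquad |\cT|+|\cZ|>q^2+25q .
\]
In particular $|\cT|>5q+2$ and $|\cZ|>q$.

Fix $X\in\cZ$, so that $V=X\oplus U$. Each $T\in\cT$ is the span of the point $v_T=T\cap X$ and the line $T\cap U$, and the points $v_T$ are distinct. Each $Z\in\cZ\setminus\{X\}$ is the graph of a linear map $\psi_Z\colon X\to U$ of rank two. The incidence of $Z$ and $T$ means that
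\begin{equation}\label{graph}
\psi_Z(v_T)\in T\cap U .
\end{equation}
As $|\cZ|>q$, two of the maps $\psi_Z$ are linearly independent. By Lemma \ref{pencil} they give non-zero polynomial maps $g,\gamma\colon X\to\bigwedge^2U\cong U^*$. If $T\in\cT$ and $g(v_T)\neq 0$, then (\ref{graph}) gives
\begin{equation}\label{hypT}
T\cap U=\ker\gamma(v_T),\qquad\text{so}\qquad X+T=X\oplus\ker\gamma(v_T).
\end{equation}
This applies to all but at most $2q+1$ planes of $\cT$, hence to more than $3q+1$ of them.

Now let $Z\in\cZ\setminus\{X\}$ be arbitrary. The ternary form $\langle\gamma(v),\psi_Z(v)\rangle$ has degree at most three. By (\ref{graph}) and (\ref{hypT}) it has more than $3q+1$ zeros, so it is the zero polynomial. Differentiating it at the point $v_Z=Z\cap X=\ker\psi_Z$, we get $\gamma(v_Z)\circ\psi_Z=0$. So if $\gamma(v_Z)\neq0$, then
\begin{equation}\label{hypZ}
X+Z=X\oplus\im\psi_Z=X\oplus\ker\gamma(v_Z).
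\end{equation}
Since there is no rich flag, the members to which (\ref{hypT}) or (\ref{hypZ}) applies meet $X$ in distinct points. So there are at most $\theta$ of them. The remaining members are $X$, those through $P$, at most $2q+1$ planes of $\cT$, and those through one of the at most four zeros of $\gamma$. By Proposition \ref{star},
\[
|\E|\leq\theta+1+(4q-1)+(2q+1)+4(4q-2)<q^2+29q,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rich}]
If four members pass through a point, apply Lemma \ref{fourpoint}. If four members lie in a hyperplane, apply it to the dual family; the notion of a rich flag is self-dual. Otherwise apply Lemma \ref{three}.
\end{proof}

\section{The proof of the classification}\label{secProof}

Let $\E$ be a large family in $\PP(V)$ and let $(p,H)$ be a rich flag. Three members through $p$ in $H$ give three skew lines in the solid $\PP(H/p)$. These have exactly $r$ transversals, which form a regulus.

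Let $\E^\circ$ be the set of members which neither contain $p$ nor lie in $H$. By Proposition \ref{star} and Corollary \ref{dualstar},
\begin{equation}\label{circ}
|\E\setminus\E^\circ|\leq 2(4q-1)-3=8q-5 .
\end{equation}
For $Z\in\E^\circ$, the line $Z\cap H$ projects from $p$ onto one of the $r$ transversals. This divides $\E^\circ$ into $r$ \emph{classes}, some of which may be empty. We call a class \emph{heavy} if it has more than $3q+1$ members.

\subsection{Two heavy classes}

\begin{lemm}\label{twoheavy}
If there are two heavy classes, then condition (1) of Proposition \ref{extension} holds for some Klein quadric.
\end{lemm}

\begin{proof}
Choose members $Z_1,Z_2$ in the two classes and put $W_i=Z_i\cap H$. Then $H=\langle p\rangle\oplus W_1\oplus W_2$, so the point $o=Z_1\cap Z_2$ is not in $H$. We use the coordinates $(x_o,x_1,x_2,x_p)$ given by $V=\langle o\rangle\oplus W_1\oplus W_2\oplus\langle p\rangle$. The members of the first and of the second class have equations
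\[
x_2=x_ou,\quad x_p=\xi(x_1)+cx_o\qquad\text{and}\qquad x_1=x_ou',\quad x_p=\xi'(x_2)+c'x_o
\]
respectively, where $u\in W_2$, $\xi\in W_1^*$, $u'\in W_1$ and $\xi'\in W_2^*$. Two such planes meet if and only if $\xi(u')+c=\xi'(u)+c'$. All parameters of $Z_1$ and $Z_2$ are zero, so $c=c'=0$ for all members, and
\begin{equation}\label{bil}
\xi(u')=\xi'(u).
\end{equation}
Two members of the first class with the same $u$ would lie in a solid, and two with the same $\xi$ would share a line. As the class has more than $q$ members, the $u$ span $W_2$ and the $\xi$ span $W_1^*$. Likewise the $u'$ span $W_1$.

Apply (\ref{bil}) to two members of the second class whose vectors $u'$ form a basis. We obtain a bilinear form $b$ on $W_2\times W_1$ such that $\xi=b(u,\cdot)$ throughout the first class. It is non-degenerate because the $\xi$ span $W_1^*$. By (\ref{bil}) again, $\xi'=b(\cdot,u')$ throughout the second class. So both classes lie on the Klein quadric $x_ox_p=b(x_2,x_1)$. The plane $U_i=\langle p\rangle\oplus W_i$ also lies on it and meets every member of the $i$-th class in a line.
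\end{proof}

\subsection{At most one heavy class}

\begin{lemm}\label{oneheavy}
If there is at most one heavy class, then condition (2) of Proposition \ref{extension} holds for some Klein quadric.
\end{lemm}

\begin{proof}
Fix a class $S_0$ of maximal size, so that no other class is heavy. Put $W=\F_q^2$. Choose coordinates $(x_o,x,y,x_p)$ on $V$, with $x,y\in W$, such that $H=\{x_o=0\}$, $p=(0,0,0,1)$, and the transversals in $H/p$ are $\{y=\lambda x\}$ for $\lambda\in\F_q$ and $\{x=0\}$. We can arrange that the class of $\{x=0\}$ is not $S_0$, and we discard this class. Every other member of $\E^\circ$ has equations
\begin{equation}\label{plane}
y=\lambda x+x_ou,\qquad x_p=\xi(x)+cx_o,
\end{equation}
and we identify it with the vector
\[
s=(\lambda,u,\xi,c)\in M:=\F_q\oplus W\oplus W^*\oplus\F_q .
\]
As before, the members of one class have distinct $u$ and distinct $\xi$. In particular $|S_0|\leq q^2$.

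Consider the hyperbolic quadratic form $N(s)=\xi(u)-\lambda c$ on $M$. Subtracting the equations (\ref{plane}) of two planes $s,s'$ with $\lambda\neq\lambda'$, we see that they meet if and only if $(\xi-\xi')(u-u')=(\lambda-\lambda')(c-c')$. Thus
\begin{equation}\label{null}
N(s-s')=0\qquad\text{for members $s,s'$ of different classes.}
\end{equation}

Call a class \emph{bad} if it contains members $s,s'$ with $N(s-s')\neq0$. We claim that there are at most four bad classes. Equip $M\oplus\F_q^2$ with the form $N(s)-\alpha\beta$, where $\alpha,\beta$ are the coordinates on $\F_q^2$. The vectors $\hat s=(s,1,N(s))$ are singular, and the polar form takes the value $-N(s-s')$ on the pair $\hat s,\hat s'$. So each bad class gives a hyperbolic plane. By (\ref{null}) these planes are mutually orthogonal. The space has dimension $8$, which proves the claim.

We discard the bad classes other than $S_0$. Let $S'$ be the union of the remaining classes other than $S_0$. We have discarded at most five classes, none of them heavy. So (\ref{circ}) gives
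\begin{equation}\label{left}
|S_0|+|S'|\geq|\E|-(8q-5)-5(3q+1)>q^2+6q .
\end{equation}
Hence $|S'|>6q$, and $S'$ contains members of at least two classes.

A change of coordinates
\[
y\mapsto y-\lambda_0x-x_ou_0,\qquad x_p\mapsto x_p-\xi_0(x)-c_0x_o
\]
acts on $M$ by a translation, so we may assume that $0\in S'$. The form $N$ vanishes on all differences of elements of $S'$. Therefore $S'$ spans a totally singular subspace $L'\subset M$. It has dimension $2$ or $3$, and $\lambda$ is not identically zero on it. By (\ref{null}), the subspace $L'+\langle s\rangle$ is also totally singular for every $s\in S_0$.

We need to describe the totally singular $3$-dimensional subspaces $L$ containing $L'$. Call $L$ a \emph{graph} if it projects isomorphically onto the space of pairs $(\lambda,u)$. The graphs correspond to the alternating forms on this space. Explicitly, they are given by
\begin{equation}\label{L}
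\xi=J(u,\cdot)+\lambda\eta,\qquad c=\eta(u),
\end{equation}
with $J$ an alternating form on $W$ and $\eta\in W^*$. A non-zero alternating form in three variables has a one-dimensional radical, so two distinct graphs cannot both contain $L'$. If $L$ is not a graph, then its projection has dimension at most two and is not contained in $\{\lambda=0\}$. In that case $L$ contains at most $q$ members of each class.

If $\dim L'=3$, put $L=L'$; then $L$ contains $S_0\cup S'$. If $\dim L'=2$, then $L'$ lies in exactly two totally singular subspaces of dimension three, and their union contains $S_0$. At least one of them is not a graph, and we let $L$ be the other. In both cases $L$ contains all but at most $q$ elements of $S_0\cup S'$. By (\ref{left}) it contains more than $q^2+5q$ members.

These members belong to at most $q$ classes, so $L$ is a graph. Moreover $J\neq0$ in (\ref{L}), since otherwise $\xi$ would be determined by $\lambda$, and $L$ would contain at most one member of each class. On a plane (\ref{plane}) with $s\in L$ we have $x_p=J(u,x)+\eta(y)$ and $x_ou=y-\lambda x$. So this plane lies on the Klein quadric
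\[
x_o\bigl(x_p-\eta(y)\bigr)=J(y,x).
\]
Since $q^2+5q\geq q^2+4q+2$, the proof is complete.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{sharp}}
Let $\E$ be an equidistant family with $|\E|>q^2+29q$. If it is not proper, it is classical. Otherwise it is large. By Propositions \ref{span} and \ref{rich}, it spans a $\PP^5$ and has a rich flag. By Lemmas \ref{twoheavy} and \ref{oneheavy}, we can apply Proposition \ref{extension}. This proves Theorem \ref{main}.

For $q\geq29$ we have $2q^2+q+1>q^2+29q$. So a non-classical family with at least $2q^2+q+1$ members is contained in some $\E_\sigma$, and hence equal to it. By Proposition \ref{example} such families exist. This proves Theorem \ref{sharp}.\qed

\subsection{Final Remarks}

\begin{rem}\label{veronese}
Let $V$ be the space of ternary quadratic forms. For a non-zero linear form $a$, let $T_a$ be the plane of the forms divisible by $a$. These $\theta$ planes, which are the tangent planes of the Veronese surface when $q$ is odd, form a proper family. Let $q\geq3$ and suppose that a quadratic form $F$ on $V$ vanishes on $q^2$ of them. For each fixed linear form $a'$, the form $a\mapsto F(aa')$ has at least $q^2>2q+1$ zeros. So $F$ vanishes on the irreducible cubic hypersurface of reducible conics, and $F=0$. Hence this family is neither classical nor contained in any $\E_\sigma$. For $q\geq 3$, the bound in Theorem \ref{main} therefore cannot be replaced by a number smaller than $q^2+q+1$. We have not tried to optimize the coefficient $29$.
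\end{rem}

\begin{rem}
The extremal families are far from unique. Distinct bijections $\sigma$ give distinct families, so for $q\geq 29$ there are at least $((q+1)!-1)/|P\Gamma L(6,q)|$ extremal families up to collineation.
\end{rem}

\begin{rem}\label{small}
Some restriction on $q$ is needed in Theorem \ref{sharp}. Over $\F_2$ there is an equidistant family of $16$ planes in $\PP^5$ which is not a sunflower, see \cite{ER}. It is not classical, since a system of planes on a Klein quadric has $15$ members and an equidistant family in $\PP^4$ has at most $9$. For $q=2$ the formula would give $11$.
\end{rem}

\end{document}
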